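\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\N}{\mathbf N}
\newcommand{\B}{\mathbf B}\newcommand{\Ainf}{\mathbf A_{\inf}}
\newcommand{\BB}{\mathbb B}\newcommand{\DD}{\mathbb D}\newcommand{\HH}{\mathbb H}
\newcommand{\so}{\mathscr O}\newcommand{\sg}{\mathscr G}
\newcommand{\sk}{\mathscr K}\newcommand{\sll}{\mathscr L}\newcommand{\spp}{\mathscr P}
\newcommand{\wt}{\widetilde}\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\eet}{\mathrm{\acute et}}\newcommand{\pet}{\mathrm{pro\acute et}}
\newcommand{\hk}{\mathrm{HK}}\newcommand{\dr}{\mathrm{dR}}
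\newcommand{\st}{\mathrm{st}}\newcommand{\crr}{\mathrm{cr}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\res}{res}

\begin{document}
\title{Cohomology of $p$-adic Stein spaces via tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the comparison theorem of Colmez--Dospinescu--Nizio{\l} for the
$p$-adic pro-\'etale cohomology of semistable Stein spaces. A single \v{C}ech--de Rham
complex of tubes specializes to Hyodo--Kato cohomology, to de Rham cohomology, and to the
cohomology of a period sheaf; the period map evaluates functions at Teichm\"uller
coordinates. We also reprove their computation for Drinfeld half-spaces, where the \'etale
case reduces to Kummer theory on a family of discs with holes.
\end{abstract}
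\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a complete discretely valued field $K$ of characteristic $0$ whose
residue field $k$ is perfect of characteristic $p$. Write $F=W(k)[1/p]$, let $C$ be a
completed algebraic closure of $K$, and let $\sg_K$ be the absolute Galois group.

\subsection{Drinfeld half-spaces}
Suppose in this subsection that $K$ is finite over $\Q_p$. Let $\HH^d_K$ be the complement
of the $K$-rational hyperplanes in $\mathbb P^d_K$, with its action of
$G=\mathrm{GL}_{d+1}(K)$. Schneider and Stuhler \cite{SS} expressed its de Rham and
$\ell$-adic cohomologies through the generalized Steinberg representations $\Sp_r$.
The $p$-adic case was settled by Colmez, Dospinescu and Nizio{\l}.

\begin{theorem}[{\cite[Theorem 1.3]{CDN}}]\label{A}
Let $r\geq0$.
\begin{enumerate}
\item There is a $G\times\sg_K$-equivariant topological isomorphism
$H^r_\eet(\HH^d_C,\Q_p(r))\simeq\Sp^{\rm cont}_r(\Q_p)^*$.
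\item There is a strictly exact sequence of $G\times\sg_K$-Fr\'echet spaces
$$0\to\Omega^{r-1}(\HH^d_C)/\ker d\to H^r_\pet(\HH^d_C,\Q_p(r))\to\Sp_r(\Q_p)^*\to0.$$
\item The map $H^r_\eet(\HH^d_C,\Q_p(r))\to H^r_\pet(\HH^d_C,\Q_p(r))$ is injective, and
its image consists of the vectors with bounded $G$-orbit.
\end{enumerate}
\end{theorem}

\subsection{The comparison theorem}
Part (2) is an application of the main theorem of \cite{CDN}, which holds for any $K$ and
is our principal concern.

\begin{theorem}[{\cite[Theorem 1.8]{CDN}}]\label{B}
Let $X$ be a semistable Stein weak formal scheme over $\so_K$ and let $r\geq0$. There is a
natural $\sg_K$-equivariant commutative diagram of Fr\'echet spaces with strictly exact rows
$$\xymatrix@C=.45cm{
0\ar[r]&\Omega^{r-1}(X_C)/\ker d\ar[r]\ar@{=}[d]&H^r_\pet(X_C,\Q_p(r))\ar[r]\ar[d]^{\wt\beta}
&(H^r_\hk(X_k)\hot_F\B^+_\st)^{N=0,\varphi=p^r}\ar[r]\ar[d]^{\iota_\hk\otimes\theta}&0\\
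0\ar[r]&\Omega^{r-1}(X_C)/\ker d\ar[r]^-d&\Omega^r(X_C)^{d=0}\ar[r]&H^r_\dr(X_C)\ar[r]&0.}$$
The maps $\wt\beta$ and $\iota_\hk\otimes\theta$ are strict with closed images, and both
kernels are isomorphic to $(H^r_\hk(X_k)\hot_F\B^+_\st)^{N=0,\varphi=p^{r-1}}$.
\end{theorem}
As in \cite{CDN}, $H^r_\hk$ and $\iota_\hk$ are the overconvergent Hyodo--Kato cohomology
and isomorphism of Grosse-Kl\"onne \cite{GK3}.

\begin{remark}
(i) The original proof of Theorem \ref{B} starts from the comparison between $p$-adic nearby
cycles and Fontaine--Messing syntomic sheaves, and then converts crystalline syntomic
cohomology into overconvergent syntomic cohomology. Colmez--Nizio{\l} \cite{CN2} and Bosco
\cite{Bo2} removed the semistability hypothesis, which we keep. Bosco's proof rests on a
comparison of log-crystalline cohomology with the d\'ecalage of a period sheaf, carried out
in solid modules. Hyodo--Kato theory has also been approached through motives \cite{BGV}
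and analytic stacks \cite{ABLRS,Ha}.

(ii) Theorem \ref{A}(2) was reproved by Orlik \cite{Or} and Bosco \cite{Bo1}. Integral and
mod $p$ forms of (1) were obtained from $\Ainf$-cohomology in \cite{CDN2}, and the mod $p$
form from compactly supported cohomology and Poincar\'e duality in \cite{CDHN,PY}.
\end{remark}

\subsection{Proof of Theorem \ref{B}}
Locally $X$ has an equation $x_0\cdots x_d=\varpi$. Replacing $\varpi$ by a small element
$a$ of a Banach algebra $A$, and gluing along tubes, gives a complex of Fr\'echet spaces
$\sk_{A,a}$. For $a=0$ it computes Hyodo--Kato cohomology, and for $a=\varpi$ de Rham
cohomology. The proof consists of two local computations.
\begin{enumerate}
\item The cohomology of $\sk_{A,a}$ does not depend on $a$ (Proposition \ref{transport}).
\item For $a=[\varpi^\flat]$, setting $x_i=[x_i^\flat]$ and discarding forms of positive
degree computes the cohomology of a period sheaf (Proposition \ref{period}).
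\end{enumerate}
In (2), $A$ is the ring of functions on an annulus which covers the Fargues--Fontaine curve
once, or on one of its boundary circles. The theorem then follows by a diagram chase.

We quote Grosse-Kl\"onne's results on the objects in the statement (Fact \ref{GK}) and the
basic properties of the curve (Fact \ref{curve}). No comparison between $p$-adic
(pro-)\'etale cohomology and differential forms is assumed. Crystalline cohomology, divided
power envelopes, nearby cycles, $L\eta$ and the dimension theory of Banach--Colmez spaces
are not used, and the open mapping theorem takes care of the topologies.

Both computations have precursors. For (1) we adjoin a logarithm to the de Rham complex
over a disc, as Ertl and Yamada \cite{EY} do following Kim and Hain \cite{KH}. Here this is
done for all $(A,a)$ at once, which also yields the Hyodo--Kato isomorphism over period rings
and its Galois action. In (2), the use of an annulus and of Koszul complexes comes from
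Colmez--Nizio{\l} \cite{CN1} and Gilles \cite{Gi}, the treatment of fractional exponents
from \cite{BMS,CK}, and the removal of forms of positive degree from Bhatt--de Jong
\cite{BdJ}. Evaluating on perfectoid covers is familiar from prismatic cohomology
\cite{BS}. Period sheaves on the curve were applied to Stein spaces by Le Bras \cite{LB}
and Bosco.

\subsection{Proof of Theorem \ref{A}}
As in \cite{CDN}, part (2) follows from Theorem \ref{B} and the description of de Rham
cohomology in \cite{SS,IS}. For (1) we use the projection $\HH^d\to\HH^{d-1}$, in the way
one treats complex arrangements of fiber type \cite{FR}. Each fiber is an affine line minus
a copy of $K^d$, so the Kummer theory used by Drinfeld for $d=1$ (see \cite{FvdP}) applies
to it. This gives a topological basis of $H^r_\eet(\HH^d_C,\Z_p(r))$ consisting of symbols.
It replaces the integral comparison theorems, ordinarity and mod $p$ irreducibility used in
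\cite{CDN,CDN2}.

\subsubsection*{Notation and conventions}
The hypotheses on $X$ are those of \cite[3.1.1]{CDN}. In particular $X$ is Zariski locally
semistable, of pure relative dimension $d$, and $X_k$ is an increasing union of
quasi-compact opens $U_s$ whose tubes form a Stein covering of $X_K$. We fix a uniformizer
$\varpi$, a system $\varpi^\flat$ of its $p$-power roots, and a generator $\varepsilon$ of
$\Z_p(1)$. Put $\mu=[\varepsilon]-1$, $\xi=\mu/\varphi^{-1}(\mu)$, $t=\log[\varepsilon]$,
and write $\sigma(\varpi^\flat)=\varepsilon^{c(\sigma)}\varpi^\flat$ for $\sigma\in\sg_K$.
Then $\B^+_\st=\B^+_\crr[u]$ with $\varphi u=pu$, $Nu=-1$, $\theta(u)=0$ and
$\sigma u=u+c(\sigma)t$. The open discs of radius $1$ and $\rho$ are $\DD$ and $\DD_\rho$,
and $\Kos$ denotes the Koszul complex of commuting operators.

\section{Review of period rings and Hyodo--Kato cohomology}
This section states the results we quote and draws one consequence for Frobenius
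eigenspaces.

\subsection{Topologies}\label{top}
The cohomology of a complex $E$ of Fr\'echet spaces carries the subquotient topology. If
$f:E\to E'$ is continuous and $H^i(f)$ is onto, then $H^i(f)$ is open: apply the open
mapping theorem to $Z^i(E)\oplus E'^{\,i-1}\to Z^i(E')$. So quasi-isomorphisms induce
homeomorphisms. Likewise, a continuous bijection from $H^i(E)$ to a Fr\'echet space is a
homeomorphism. If $E$ has Hausdorff cohomology and $A$ is an $F$-Banach space, then
$H^i(E\hot_FA)=H^i(E)\hot_FA$, since $A$ is isomorphic to a space $c_0(I,F)$.

Let $W_\bullet$ be a pro-\'etale hypercovering of $X_C$ by countable disjoint unions of
strictly totally disconnected spaces. The complexes of continuous functions on $|W_\bullet|$
with values in $\Q_p$ and $\Z_p$ compute $H^r_\pet(X_C,\Q_p)$ and $H^r_\eet(X_C,\Z_p)$ and
give them their usual topologies. Choosing $W_\bullet$ to be a union of quasi-compact
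hypercoverings of an exhaustion, one sees that the second topology is induced by the maps
to the discrete groups $H^r_\eet(W,\Z/p^m)$, for $W\subset X_C$ quasi-compact open. As in
\cite{CDN}, $H^r_\eet(X_C,\Q_p)=H^r_\eet(X_C,\Z_p)[1/p]$ has the inductive limit topology.

\subsection{An annulus on the Fargues--Fontaine curve}
The ring $\Ainf[1/p[\varpi^\flat]]$ has multiplicative Gauss norms
$|\sum[c_n]p^n|_s=\sup|c_n|^s|p|^n$, with $|\varphi x|_s=|x|_{ps}$. Let $\B$ be its
completion for $\max(|\ |_{2/3},|\ |_{2p/3})$ and $\B'$ its completion for $|\ |_{2/3}$.
Both the identity and $\varphi$ give maps $\B\to\B'$. The elements
$\varphi^{-n}(\xi)$, $n\geq 0$, have norm $|p|^{\min(1,s/p^n)}$, and their finite products
divide $\mu$ in $\Ainf$. Hence, in $\B$ and in $\B'$,
\begin{equation}\label{norms}
|\xi|<1,\qquad|\mu|\leq|p|^{2p/(3(p-1))}<|p|^{1/(p-1)},\qquad|t/\mu|\leq1.
\end{equation}
Applied to $W(\so^{\flat+}(W))$, for $W$ affinoid perfectoid over $C$, the same construction
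gives Banach algebras $\BB(W)$ and $\BB'(W)$. The curve is obtained by gluing the two ends
of the annulus $2/3\leq s\leq2p/3$, and $1$ is the only integral power of $p$ in this
interval. Its basic properties therefore read as follows.

\begin{fact}[{\cite[Ch.~2, 4, 8]{FF}, \cite[II.2.1, II.2.5]{FS}}]\label{curve}\
\begin{enumerate}
\item The kernel of $\theta:\B\to C$ is $\xi\B=t\B$, and $t$ is a unit of $\B'$. In
particular $\varphi^{-1}(\mu)$ is a unit of $\B$.
\item $\BB$ and $\BB'$ are pro-\'etale sheaves without $t$-torsion, acyclic on affinoid
perfectoids, and $0\to\Q_p\to\BB\xrightarrow{\varphi-1}\BB'\to0$ is exact.
\item If $E$ is a finite isocrystal over $F$ or $W(\bar k)[1/p]$, the kernel of
$\varphi-p^n:E\otimes\B\to E\otimes\B'$ is the Banach space
$(E\otimes\B^+_\crr)^{\varphi=p^n}$, and the map is onto if all slopes of $E$ are $\leq n$.
The space $(\B^+_\crr)^{\varphi^h=p^a}$ is zero if $a<0$, is $\Q_{p^h}$ if $a=0$, and is
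nonzero if $a>0$.
\end{enumerate}
\end{fact}

\subsection{Overconvergent Hyodo--Kato cohomology}
Give $\so_F[T]^\dagger$ the log-structure defined by $T$. The group $D^i:=H^i_\hk(X_k)$ is
the log-rigid cohomology of $X_k$ over the fiber $T=0$. Its monodromy is the residue of the
Gauss--Manin connection: if a lift $\wt\omega$ of a cocycle $\omega$ to the absolute
de Rham complex satisfies $d\wt\omega=\dlog T\wedge\eta$, then $N[\omega]=[\eta]$.

\begin{fact}[Grosse-Kl\"onne]\label{GK}\
\begin{enumerate}
\item $D^i$ is the projective limit of the finite dimensional $(\varphi,N)$-modules
$H^i_\hk(U_s)$, on which $\varphi$ is bijective with slopes in $[0,i]$.
\item The quotient topology on $H^i_\dr(X_K)=\Omega^i(X_K)^{d=0}/d\Omega^{i-1}(X_K)$ is
Hausdorff, and $\iota_\hk:D^i\otimes_FK\to H^i_\dr(X_K)$ is a topological isomorphism.
\item The specialization $H^i_{\rm rig}(X_k/\so_F[T]^\dagger)\to D^i$ at $T=0$ has an
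$F$-linear $\varphi$-equivariant section whose specialization at $T=\varpi$ is $\iota_\hk$.
\end{enumerate}
\end{fact}
For (1) see \cite[5.2, Theorem 5.3]{GK3}; the weight spectral sequence there reduces the
bound on slopes to the smooth case \cite[Th\'eor\`eme 3.1.2]{CLS}. For (2) see
\cite[Theorem 3.4]{GK3}, and for the topologies \cite[Lemma 4.7]{GK1} and
\cite[Corollary 3.2]{GK2}. Part (3) is all we need from the construction of $\iota_\hk$ in
\cite[\S3]{GK3}. That construction uses a simplicial log-scheme with boundary whose
cohomology over $\so_F[T]^\dagger$ maps isomorphically to $D^i$, and restriction to its
zero sections gives the section.

\subsection{Frobenius eigenspaces}
Put
$$V^i_n=(D^i\hot_F\B^+_\st)^{N=0,\varphi=p^n}
=\varprojlim_s\,(H^i_\hk(U_s)\otimes_F\B^+_\st)^{N=0,\varphi=p^n}.$$

\begin{lemma}\label{eigen}\
\begin{enumerate}
\item The map $\exp(uN)$ identifies the kernel of $\varphi-p^n:D^i\hot\B\to D^i\hot\B'$
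with $V^i_n$, compatibly with $\theta$. The action of $\sigma\in\sg_K$ on $V^i_n$
corresponds to $\exp(c(\sigma)tN)\circ(1\otimes\sigma)$.
\item $\varphi-p^i:D^i\hot\B\to D^i\hot\B'$ is onto.
\item $\theta:V^i_i\to D^i\hot C$ has kernel $tV^i_{i-1}$ and closed image.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on slopes gives $N^{i+1}=0$, so
$(D^i\hot\B^+_\st)^{N=0}=\exp(uN)(D^i\hot\B^+_\crr)$. Together with Fact \ref{curve} this
proves (1) and the description of the kernel in (3). By Dieudonn\'e--Manin,
$D^i\hot W(\bar k)[1/p]$ is a countable product of simple isocrystals of slopes $\leq i$.
This gives (2). It also reduces the last claim to showing that, for $a\geq0$, the map
$$\Theta_a:P_a:=(\B^+_\crr)^{\varphi^h=p^a}\to C^h,\qquad
x\mapsto(\theta\varphi^jx)_{0\leq j<h},$$
has closed image. Here $P_a=(E\otimes\B)^{\varphi=1}$ for an isocrystal $E$ of rank $h$ and
slope $-a/h$, and $\ker\Theta_a=tP_{a-h}$. If $a\geq h$, then $\varphi-1$ maps
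$E\otimes t\B$ onto $E\otimes\B'$, so $\Theta_a$ is onto. If $a=0$, then $P_a$ is finite
dimensional.

Let $0<a<h$. As $\Theta_{h-a}$ is injective, some $\theta\varphi^j$ is nonzero on
$P_{h-a}$. Since $\varphi$ is bijective on this space, all of them are, and we can pick
$y\in P_{h-a}$ killed by none. The subspace $yP_a\subset P_h$ is closed because Gauss norms
are multiplicative. The surjection $\Theta_h$ has finite dimensional kernel, so
$\Theta_h(yP_a)=\Theta_{h-a}(y)\cdot\Theta_a(P_a)$ is closed. Hence so is $\Theta_a(P_a)$.
\end{proof}

\section{De Rham cohomology of tubes}
We define the complexes $\sk_{A,a}$ and identify their cohomology with $D^i\hot_FA$. From
now on $X$ also denotes its $p$-adic completion. It is separated because $X_K$ is.

\subsection{The complexes}
A \emph{chart} is an affine open $U\subset X$ with an \'etale map to
$\Spf\so_K\langle x_0,\dots,x_d\rangle/(x_0\cdots x_d-\varpi)$ such that each $\{x_i=0\}$ is
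irreducible or empty. Charts cover $X$, since coordinates absent from a semistable equation
can be translated to units and absorbed into it. By regularity,
\begin{equation}\label{units}
\text{every unit on $U_K$ is a unit on $U$ times a Laurent monomial in the $x_i$.}
\end{equation}
Fix a countable covering by charts $U_\lambda$, $\lambda\in\Lambda$. Put $T=x_0\cdots x_d$
and let $R_\lambda$ be the $(p,T)$-complete, formally \'etale
$\so_F[x_0,\dots,x_d]$-algebra lifting $\so(U_{\lambda,k})$. It is topologically free over
$\so_F[[T]]$, and its specialization at $T=\varpi$ is $\so(U_\lambda)$. It has a Frobenius
$x_i\mapsto x_i^p$ and derivations $\vartheta_i=x_i\partial/\partial x_i$. The derivations
$\partial_i=\vartheta_i-\vartheta_0$, $1\leq i\leq d$, kill $T$.

For a tuple $\ul=(\lambda_0,\dots,\lambda_n)$, repetitions allowed, put
$U_\ul=\bigcap U_{\lambda_j}$ and write $x_{j,i}$ for the coordinates of the $j$-th chart.
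Take the completed tensor product of the $R_{\lambda_j}$ over $\so_F[[T]]$, adjoin the
Laurent monomials in the $x_{j,i}$ which are units on $U_\ul$, and complete along the
surjection to $\so(U_{\ul,k})$. Call the result $R_\ul$; it is the completed exactification
of the diagonal \cite[4.10]{Ka}.

Let $R$ be the ring attached to the chart $\lambda_0$ restricted to $U_\ul$. By
\eqref{units}, the $x_{j,i}$ lift to elements $\wt x_{j,i}\in R$, each a unit times a
monomial, with $\prod_i\wt x_{j,i}=T$. The functions $z_{j,i}=x_{j,i}/\wt x_{j,i}-1$,
$i,j\geq1$, vanish on $U_\ul$ and are relative \'etale coordinates. So
\begin{equation}\label{series}
R_\ul=R[[z_{j,i}:1\leq j\leq n,\ 1\leq i\leq d]].
\end{equation}

Set $\rho=|\varpi|^{1/2}$ and let $Z_\ul$ be the open set $|T|<\rho$ in the generic fiber of
$\Spf R_\ul$. Let $\wt\Omega^\bullet_\ul$ be its logarithmic de Rham complex over $F$. Thus
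$\wt\Omega^1_\ul$ is generated over $\so(Z_\ul)$ by the $\dlog x_{j,i}$, with the relations
$\sum_i\dlog x_{j,i}=\dlog T$. For a Banach $F$-algebra $A$ and $a\in A$ with $|a|<\rho$,
put
$$\Omega^\bullet_\ul=(\wt\Omega^\bullet_\ul\hot_FA)/(T-a,\dlog T),\qquad
\sk_{A,a}=\mathrm{Tot}\Big([n]\mapsto\prod_{\ul\in\Lambda^{n+1}}\Omega^\bullet_\ul\Big).$$
By \eqref{series}, $\so_\ul:=\Omega^0_\ul$ equals $M\hot_F\so(\DD^{nd})$, where
$M=R\hot_{\so_F[[T]]}A$ is a topologically free Banach $A$-module. So $\sk_{A,a}$ is a
complex of Fr\'echet spaces. We drop $a$ from the notation for the pairs $(F,0)$,
$(K,\varpi)$, $(C,\varpi)$, $(\B,[\varpi^\flat])$ and $(\B',[\varpi^\flat])$. A continuous
Frobenius-semilinear ring map $A\to A'$ sending $a$ to $a'^{\,p}$ induces
$\varphi:\sk_{A,a}\to\sk_{A',a'}$.

For $A=\B$ or $C$, let $F^r\so_\ul$ be the closure of the $r$-th power of the kernel of
$\so_\ul\to\so(U_{\ul,C})$, with $F^r\so_\ul=\so_\ul$ for $r\leq0$. It consists of the
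series $\sum m_\nu z^\nu$ with $m_\nu\in t^{r-|\nu|}M$ for $|\nu|<r$, where $t=0$ in $C$.
Put $F^r\Omega^j_\ul=F^{r-j}\so_\ul\cdot\Omega^j_\ul$. We get exact sequences
\begin{equation}\label{fil}
0\to F^{r-1}\sk_\B\xrightarrow{t}F^r\sk_\B\to F^r\sk_C\to0.
\end{equation}

\begin{lemma}\label{poincare}\
\begin{enumerate}
\item $\sk_K\simeq\Omega^\bullet(X_K)$ and $F^r\sk_C\simeq\Omega^{\geq r}(X_C)$.
\item If $X$ is replaced by an affine open contained in some $U_\lambda$, the projection
$\sk_{A,a}\to\Omega^\bullet_\lambda$ is a quasi-isomorphism, filtered when $A=\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integration in the variables $z$ on the open polydisc is continuous and respects the
filtration. So $\Omega^\bullet_\ul$ is filtered homotopy equivalent to the complex of any
one of its charts, restricted to $U_\ul$. For $A=K$ or $C$, restriction to the generic fiber
of $U_\ul$ is therefore a quasi-isomorphism, filtered for $C$. Now (1) follows from the
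acyclicity theorems of Tate and Kiehl.

For (2), let $\sk^+$ be the complex obtained by putting $\lambda$ in front of every tuple.
By the above, $\sk_{A,a}\to\sk^+$ is a filtered quasi-isomorphism. The augmentation
$\Omega^\bullet_\lambda\to\sk^+$ has an extra codegeneracy: take the component whose next
entry is $\lambda$ and restrict to the diagonal. The resulting retraction
$\sk^+\to\Omega^\bullet_\lambda$ is a filtered quasi-isomorphism, and the composite is the
projection.
\end{proof}

\subsection{Independence of the parameter}
Adjoin a variable $\ell$ with $d\ell=\dlog T$ and $\varphi\ell=p\ell$. Let $\sll_{A,m}$ be
the total complex formed from the polynomials of degree $\leq m$ in
$(\wt\Omega^\bullet_\ul\hot_FA)[\ell]$, and put $\sll_A=\bigcup_m\sll_{A,m}$. These complexes
do not involve $a$. Setting $T=a$ and $\ell=\dlog T=0$ maps them onto $\sk_{A,a}$.

\begin{proposition}\label{transport}
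The map $\sll_A\to\sk_{A,a}$ is a quasi-isomorphism, and
$H^i(\sll_{A,m})\to H^i(\sk_{A,a})$ is onto for $m$ large in terms of $i$ and $d$.
\end{proposition}
\begin{proof}
Let $Q_m$ be the kernel of $\sll_{A,m}\to\sk_{A,a}$. It suffices to show that
$H^i(Q_m)\to H^i(Q_{m+b})$ is zero for some $b$ depending only on $i$ and $d$. This property
passes to products and to first quadrant total complexes. So we may consider one tuple and,
after integrating in $z$, one chart, with ring $R$ and space $Z$. Put $\so=\so(Z)\hot A$.
Then
$$Q_m=\Kos\big(\partial_1,\dots,\partial_d;\
[I_m\xrightarrow{\ \vartheta_0+\partial_\ell\ }\so[\ell]_{\leq m}]\big),\qquad
I_m=(T-a)\so\oplus\so\ell\oplus\dots\oplus\so\ell^m.$$
The same formula defines $Q_m(W)$ for an open $W\subset Z$.

\emph{A covering.} Let $c=\rho^{1/(d+1)}$. For $J\subset J'\subset\{0,\dots,d\}$ put
$$W_{J,J'}=\{|x_j|<1\text{ for }j\in J',\ |x_i|\geq c\text{ for }i\notin J\}\subset Z.$$
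The $W_{J,J}$ form a finite admissible covering of $Z$ whose intersections are of the form
$W_{J,J'}$. All these spaces are quasi-Stein, and $W_{\emptyset,J'}$ is empty because
$|T|<\rho$. Fix $W=W_{J,J'}$ with $J\neq\emptyset$, and renumber so that $0\in J$.

By \'etaleness, the completion of $R$ along $x_J=(x_j)_{j\in J}$ is $(R/x_J)[[x_J]]$,
compatibly with the $\vartheta_i$. Let $S$ be the open subset of the generic fiber of
$R/x_J$ cut out by the conditions on the $x_i$, $i\notin J$. The function
$f=\prod_{i\notin J}x_i$ satisfies $|f|\geq\rho$ on $S$. Hence $W$ is the pullback of the
product map $\DD^J\to\DD$ along $T/f:S\times\DD_\rho\to\DD$. It follows that the elements of
$\so(W)\hot A$ are uniquely written as
\begin{equation}\label{expansion}
\sum_{n\in\N^J,\ \min n_j=0}g_nx^n,\qquad g_n\in\so(S\times\DD_\rho)\hot A,
\end{equation}
with $\|g_n\|\eta^{|n|}\to0$ for every $\eta<1$ and every continuous seminorm.

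Since $|a|<\rho$, multiplication by $T-a$ is injective on these spaces, hence also on
$\so$. So the terms of $Q_m(W)$ are finite sums of copies of $\so(W)\hot A$. By Kiehl's
theorem and \ref{top}, $Q_m$ is quasi-isomorphic to the \v{C}ech complex of the $Q_m(W)$.
It remains to show that $Q_m(W)\to Q_{m+1}(W)$ is zero on cohomology.

\emph{The computation on $W$.} All operators respect \eqref{expansion}. For
$j\in J\smallsetminus\{0\}$, the operator $\partial_j$ multiplies the $n$-th term by
$n_j-n_0$. Divide the indices $n\neq0$ into finitely many classes according to the first $j$
with $n_j\neq n_0$. On such a class $\partial_j$ is invertible, since the $p$-adic absolute
value of $1/(n_j-n_0)$ is at most $|n|=\sum n_j$. So only $n=0$ contributes.

There $\vartheta_0=T\partial_T$. The operator $T\partial_T+\partial_\ell$ is invertible on
the multiples of $T$, and acts as $\partial_\ell$ on $(\so(S)\hot A)[\ell]_{\leq m}$. Its
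kernel $\so(S)\hot A$ is a complement to $I_m$. Thus the two-term complex has only a
cokernel, which is $(\so(S)\hot A)\ell^m$ and maps to zero at level $m+1$.
\end{proof}

Comparing $a$ with $0$, and using $\sk_{A,0}=\sk_F\hot A$, we obtain isomorphisms
$$\tau_{A,a}:H^i(\sk_F\hot_FA)\xleftarrow{\sim}H^i(\sll_A)\xrightarrow{\sim}H^i(\sk_{A,a}).$$
They are natural in $(A,a)$ and commute with Frobenius. They are homeomorphisms, since by
\ref{top} both ends are topological quotients of the same $H^i(\sll_{A,m})$.

\subsection{Relation to Hyodo--Kato cohomology}
Log-rigid cohomology is computed by the overconvergent versions of our complexes, formed
from algebraic \'etale lifts of the charts. Forgetting overconvergence gives a map
$\can:D^i\to H^i(\sk_F)$.

\begin{proposition}\label{HK}
The map $\can$ is a topological isomorphism, $\tau_K\circ\can=\iota_\hk$, and $N$
corresponds to $-\partial_\ell$. Consequently $\tau_{A,a}$ identifies $D^i\hot_FA$ with
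$H^i(\sk_{A,a})$.
\end{proposition}
\begin{proof}
By $\tau_K$, Lemma \ref{poincare} and Fact \ref{GK}(2), the cohomology of $\sk_F$ is
Hausdorff. So $H^i(\sk_F\hot A)=H^i(\sk_F)\hot A$. Take for $A$ the functions on the closed
disc $|T|\leq|\varpi|$, and $a=T$. The section in Fact \ref{GK}(3) gives a
$\varphi$-equivariant map
$$s:D^i\to H^i(\sk_{A,T})\simeq H^i(\sk_F)\hot A,$$
with values in power series in $T$. The difference $\delta=s-\can\otimes1$ commutes with
$\varphi$ and vanishes at $T=0$. Hence $\delta(x)=\varphi^n\delta(\varphi^{-n}x)$ vanishes to
order $p^n$ for every $n$, and $\delta=0$. Setting $T=\varpi$ gives
$\iota_\hk=\tau_K\circ\can$. In particular $\can$ is a topological isomorphism. Finally, a
cocycle $\omega_0+\ell\omega_1+\cdots$ satisfies $d\omega_0=-\dlog T\wedge\omega_1$, which
says that $N=-\partial_\ell$.
\end{proof}

The group $\widehat{\mathbb G}_m=\{|y-1|<1\}$ acts on the $Z_\ul$ by multiplying every
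$x_{j,0}$, and hence $T$, by $y$. Write $m_y$ for the pullback. For $A=\B$ or $\B'$, let
$\sigma\in\sg_K$ act on $\wt\Omega^\bullet_\ul\hot A$ by $m_y\circ(1\otimes\sigma)$, where
$y=[\varepsilon]^{c(\sigma)}$. This multiplies $T-[\varpi^\flat]$ by $y$, so it defines an
action on $\sk_A$. The action commutes with $\varphi$, preserves the filtration, and reduces
modulo $t$ to the usual action on $\sk_C$.

\begin{lemma}\label{galois}
On $H^i(\sk_A)=D^i\hot A$, the element $\sigma$ acts by
$\exp(c(\sigma)tN)\circ(1\otimes\sigma)$.
\end{lemma}
\begin{proof}
Extend $m_y$ to $\sll_A$ by fixing $\ell$; then $\sll_A\to\sk_A$ is equivariant. Let $m'_y$
be the extension which sends $\ell$ to $\ell+\log y$. It is the value at $y$ of a map of
complexes $\sll_{A,m}\to\sll_{A,m}\hot\Omega^\bullet(\widehat{\mathbb G}_m)$, whose value at
$1$ is the identity. By the Poincar\'e lemma $m'_y$ is the identity on cohomology. Since
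$m_y=m'_y\circ\exp(-\log y\cdot\partial_\ell)$, the map $m_y$ acts by
$\exp(c(\sigma)tN)$.
\end{proof}

\section{Comparison with pro-\'etale cohomology}
We construct the period map, show that it is an isomorphism in the required range, and
deduce Theorem \ref{B}.

\subsection{The period map}
Let $\wt U_\lambda\to U_{\lambda,C}$ be the torsor under $\Gamma=\Z_p(1)^d$ of systems
$x_i^\flat$ of $p$-power roots of $x_1,\dots,x_d$. Put
$x_0^\flat=\varpi^\flat/(x_1^\flat\cdots x_d^\flat)$. The space $\wt U_\lambda$ is affinoid
perfectoid (see \cite[\S3]{CK} or the proof of Lemma \ref{fractional}), and therefore so are
the fiber products $\wt U_\ul$ over $X_C$. By Fact \ref{curve}(2), the \v{C}ech complexes
$$\spp=\Big(\prod_{\ul\in\Lambda^{n+1}}\BB(\wt U_\ul)\Big)_n,\qquad
\spp'=\Big(\prod_{\ul\in\Lambda^{n+1}}\BB'(\wt U_\ul)\Big)_n$$
compute the cohomology of $\BB$ and $\BB'$, and
\begin{equation}\label{fiber}
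\mathrm R\Gamma_\pet(X_C,\Q_p(r))\simeq
\mathrm{fib}(t^r\spp\xrightarrow{\varphi-p^r}\spp').
\end{equation}
This identification respects topologies. Indeed, if $W_\bullet$ is as in \ref{top} and
refines our covering, both sides map by continuous quasi-isomorphisms to the fiber of
$t^r\BB(W_\bullet)\to\BB'(W_\bullet)$.

By formal \'etaleness, $R_\lambda\to\so^+(\wt U_\lambda)$ lifts uniquely along $\theta$ to
$$R_\lambda\to W(\so^{\flat+}(\wt U_\lambda)),\qquad x_i\mapsto[x_i^\flat].$$
For a tuple, a monomial which is a unit on $U_\ul$ goes to the Teichm\"uller lift of a unit.
So these maps extend to $R_\ul\to W(\so^{\flat+}(\wt U_\ul))$. They send $T$ to
$[\varpi^\flat]$ and the $z_{j,i}$ to multiples of $\xi$. By \eqref{norms} they induce
continuous ring maps $\so_\ul\to\BB(\wt U_\ul)$, which carry $F^r$ into $t^r\BB$, and
similarly for $\BB'$. Composing with the projections $\Omega^\bullet_\ul\to\so_\ul$, we get
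$$\alpha:F^r\sk_\B\to t^r\spp,\qquad\alpha':\sk_{\B'}\to\spp'.$$
These maps commute with cup products. They also commute with $\varphi$ and $\sg_K$: by
\'etaleness it is enough to check this on the $x_i$, where it is clear.

\begin{proposition}\label{period}
The map $\alpha'$ is a quasi-isomorphism, and the cone of $\alpha$ has no cohomology in
degrees $\leq r$. In particular $H^i(\alpha)$ is bijective for $i\leq r$.
\end{proposition}

\subsection{The local computation}
We treat $\B$; for $\B'$ one ignores the filtrations. Consider one chart. Put
$M=R_\lambda\hot_{\so_F[[T]]}\B$ and $M_\infty=\BB(\wt U_\lambda)$, and let
$\gamma_1,\dots,\gamma_d$ be the generators of $\Gamma$ given by $\varepsilon$. The operator
$\partial_i$ has norm $\leq1$ on $M$. By \eqref{norms}, $\exp(t\partial_i)$ converges, and
it corresponds to $\gamma_i$ under $M\to M_\infty$. Moreover
\begin{equation}\label{v}
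\gamma_i-1=t\partial_iv_i,\qquad
v_i=\sum_{n\geq0}\frac{(t\partial_i)^n}{(n+1)!},\qquad\|v_i-1\|<1.
\end{equation}

\begin{lemma}\label{fractional}
The map $\Kos(\gamma-1;M)\to\Kos(\gamma-1;M_\infty)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $S_n=\Ainf[x_0^{1/p^n},\dots,x_d^{1/p^n}]/(\prod x_i^{1/p^n}-[\varpi^\flat]^{1/p^n})$
and $S_\infty=\bigcup S_n$. The ring $S_\infty$ is free over $\Ainf$ on the monomials which
omit at least one variable. The $(p,\xi)$-completion of
$R_\lambda\otimes_{\so_F[x]}S_\infty$ is $p$-torsion free and perfect modulo $p$, so it is a
ring of Witt vectors. Modulo $\xi$ it is a ring of definition of $\so(\wt U_\lambda)$. Its
completed base change to $\B$ is therefore $M_\infty$.

Grade $S_\infty$ by the classes $e\in(\Z[1/p]\cap[0,1))^d$ of the differences between the
exponents of $x_i$ and of $x_0$, modulo $\Z$. The piece of degree $e$ contains
$S_0x_1^{e_1}\cdots x_d^{e_d}$, with quotient killed by $[\varpi^\flat]$. Hence
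$M_\infty=\widehat\bigoplus_eM[x^\flat]^e$. If $e_i\neq0$, then $\gamma_i-1$ acts on the
$e$-th summand as
$$([\varepsilon^{e_i}]-1)\Big(1+[\varepsilon^{e_i}]\,
\frac{t}{[\varepsilon^{e_i}]-1}\,\partial_iv_i\Big).$$
Now $[\varepsilon^{e_i}]-1$ divides $\varphi^{-1}(\mu)$ in $\Ainf$, so the fraction has norm
at most $|\xi|<1$. Thus $\gamma_i-1$ is invertible, with inverse of norm at most
$|\varphi^{-1}(\mu)^{-1}|$. Grouping the indices $e\neq0$ by their first nonzero entry, we
find that the complement of $M$ has acyclic Koszul complex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{period}]
(i) \emph{Reduction to one chart.} Restricting the charts to affine opens $V\subset X$ turns
both complexes into presheaves. The factor indexed by $\ul$ depends only on $V\cap U_\ul$,
and $U_\ul$ lies in a member of the covering $(U_\lambda)$. So its augmented \v{C}ech complex
for this covering is split exact. We may therefore replace $X$ by an affine open contained
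in some $U_\lambda$. By Lemma \ref{poincare}(2) and Fact \ref{curve}(2), we may then replace
$\Lambda$ by $\{\lambda\}$.

Write $\so_n$ and $\Omega^j_n$ for the terms attached to the constant tuple of length $n+1$.

(ii) \emph{Forms of positive degree do not contribute.} As a cosimplicial module,
$F^r\Omega^j_n=F^{r-j}\so_n\otimes\bigwedge^jE_n$, where $E_n$ is free on the
$\dlog x_{k,i}$ with $0\leq k\leq n$ and $1\leq i\leq d$. For monotone $h:[n]\to[1]$,
multiply $\dlog x_{k,i}$ by $h(k)$. When $j>0$, this defines a cosimplicial homotopy between
$0$ and the identity of $F^r\Omega^j_\bullet$. So $F^r\sk_\B\to F^r\so_\bullet$ is a
quasi-isomorphism.

(iii) \emph{Passage to Koszul complexes.} Consider $\so_{\bullet+1}$ and $\spp^{\bullet+1}$,
where the $0$-th factor takes no part in the cosimplicial structure. Let $\partial_i$ and
$\gamma_i$ act through that factor. We have
$$\so_{n+1}=\so_n\hot\so(\widehat{\mathbb G}_m^d),\qquad
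\spp^{n+1}=\mathscr C(\Gamma,\spp^n).$$
Here $\partial_i=y_i\partial/\partial y_i$ in the coordinates $y_i=x_{0,i}/x_{1,i}$, and
$\Gamma$ acts by translation. On the polydisc of radius $\eta$ the operator $\partial_i$ has
norm $\leq1/\eta$. Letting $\eta$ tend to $1$, we see that $v_i$ converges on $\so_{n+1}$
and that $(\gamma_i-1)\alpha=\alpha\circ t\partial_iv_i$. The operator $v_i$ preserves the
filtration because $t\partial_i$ does.

Filter $\Kos(\partial;-)$ like a de Rham complex. Applying $\alpha\circ\prod_{i\in I}tv_i$
to the component indexed by $I\subset\{1,\dots,d\}$ gives the first two vertical maps in the
commutative diagram
$$\xymatrix{
F^r\Kos(\partial;M)\ar[r]\ar[d]&F^r\Kos(\partial;\so_{\bullet+1})\ar[d]
&F^r\so_\bullet\ar[l]\ar[d]^\alpha\\
\Kos(\gamma-1;t^rM_\infty)\ar[r]&\Kos(\gamma-1;t^r\spp^{\bullet+1})&t^r\spp^\bullet.\ar[l]}$$
The left horizontal maps are quasi-isomorphisms, because the augmentations by the $0$-th
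factor have an extra codegeneracy. So are the right ones: the upper by the filtered
Poincar\'e lemma, and the lower because the difference operator on continuous Banach-valued
functions on $\Z_p$ is onto with kernel the constants (Mahler expansions).

(iv) \emph{Conclusion.} By Lemma \ref{fractional} we may replace $M_\infty$ by $M$ in the
left vertical map. In degree $j$ that map is then a sum of maps
$$t^j\prod_{i\in I}v_i:\ t^{\max(r-j,0)}M\to t^rM.$$
By \eqref{v}, they are injective for all $j$ and bijective for $j\leq r$. So the cone is
quasi-isomorphic to a complex placed in degrees $>r$. Over $\B'$ they are bijective for all
$j$.
\end{proof}

\subsection{The fundamental diagram}
\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{fiber} and Propositions \ref{HK} and \ref{period}, there is an exact sequence of
continuous $\sg_K$-equivariant maps
\begin{equation}\label{les}
H^{r-1}(F^r\sk_\B)\xrightarrow{\varphi-p^r}D^{r-1}\hot\B'\to H^r_\pet(X_C,\Q_p(r))\to
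H^r(F^r\sk_\B)\xrightarrow{\varphi-p^r}D^r\hot\B'.
\end{equation}
Since $\sk_C/F^n\simeq\Omega^{<n}(X_C)$, induction using \eqref{fil} shows that
$\sk_\B/F^n$ has cohomology only in degrees $<n$. Put $E=F^r\sk_\B+t\sk_\B$. Then
$E/F^r\sk_\B\simeq\sk_\B/F^{r-1}$, so $H^i(F^r\sk_\B)\to H^i(E)$ is onto for $i=r-1$ and
bijective for $i=r$.

In degree $r-1$, it follows that the image of $H^{r-1}(F^r\sk_\B)$ in $D^{r-1}\hot\B$
contains $t(D^{r-1}\hot\B)$. We have $(\varphi-p^r)(tx)=pt(\varphi-p^{r-1})x$, and $t$ is a
unit of $\B'$. By Lemma \ref{eigen}(2), the first map in \eqref{les} is onto.

In degree $r$, use the exact sequence $0\to E\to\sk_\B\oplus F^r\sk_C\to\sk_C\to0$. By the
naturality of $\tau$ and Proposition \ref{HK}, the map $H^i(\sk_\B)\to H^i(\sk_C)$ is
$\iota_\hk\otimes\theta$, which is onto for all $i$. Therefore
$$H^r(F^r\sk_\B)=(D^r\hot\B)\times_{H^r_\dr(X_C)}\Omega^r(X_C)^{d=0}.$$
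Taking the kernel of $\varphi-p^r$ and applying Lemma \ref{eigen}(1), we get a continuous
bijection
\begin{equation}\label{pullback}
H^r_\pet(X_C,\Q_p(r))\xrightarrow{\sim}V^r_r\times_{H^r_\dr(X_C)}\Omega^r(X_C)^{d=0}.
\end{equation}
The target is Fr\'echet, so this is a homeomorphism. It is $\sg_K$-equivariant by Lemmas
\ref{eigen}(1) and \ref{galois}.

Let $\wt\beta$ be the second projection. The top row of the theorem is then the pullback of
the bottom row. By Lemma \ref{eigen}(3), $\iota_\hk\otimes\theta$ has closed image and kernel
$tV^r_{r-1}$, and the same follows for its pullback $\wt\beta$. All the strictness claims
follow from the open mapping theorem.

It remains to check naturality. Two coverings by charts are compared through their union,
and the projections commute with all our maps. So \eqref{pullback} is independent of the
charts and is compatible with isomorphisms. For a morphism $g:X'\to X$, choose charts with
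$g(U'_{\lambda'})\subset U_{\lambda(\lambda')}$, and repeat the constructions on $X'$ with
each entry $\lambda'$ of a tuple replaced by the pair $(\lambda',\lambda(\lambda'))$. By
\eqref{units}, formula \eqref{series} still holds, with more variables. The new complexes
thus receive quasi-isomorphisms from those of $X'$ and maps from those of $X$, compatible
with $\tau$ and $\alpha$.
\end{proof}

\subsection{Symbols}
For units $f_1,\dots,f_r$ on $X_K$, let $\{f_1,\dots,f_r\}$ be the cup product of their Kummer
classes, in \'etale or pro-\'etale cohomology.

\begin{lemma}\label{symbols}
We have $\wt\beta\{f_1,\dots,f_r\}=\dlog f_1\wedge\dots\wedge\dlog f_r$.
\end{lemma}
\begin{proof}
The maps defining $\wt\beta$ are multiplicative, so we may take $r=1$. Using \eqref{units},
lift $f$ to $f_\lambda\in R_\lambda[1/T]$, a unit times a monomial. Then
$(\dlog f_\lambda,\log(f_\nu/f_\lambda))$ is a cocycle in $F^1\sk_\B$ which restricts to
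$\dlog f$. Refine the $\wt U_\lambda$ so that they carry systems $f^\flat_\lambda$ of roots of
$f$. The image of our cocycle under $\alpha$ differs from the Kummer cocycle
$\log[f^\flat_\nu/f^\flat_\lambda]$ by the coboundary of
$\log(\alpha(f_\lambda)/[f^\flat_\lambda])\in t\BB$.
\end{proof}

\section{Drinfeld half-spaces: pro-\'etale cohomology}
From now on $K$ is finite over $\Q_p$ and $X$ is the standard $G$-equivariant semistable model
of $\HH^d_K$ \cite[6.1]{GK3}. We prove Theorem \ref{A}(2) and show that its left-hand term
has no bounded vectors.

\subsection{Results of Schneider--Stuhler and Iovita--Spiess}
Call \emph{logarithmic} the forms $\dlog(l_1/l_0)\wedge\dots\wedge\dlog(l_r/l_0)$, where the
$l_i$ are nonzero $K$-linear forms. Duals of the smooth representations $\Sp_r$ carry the
weak topology. As in \cite{CDN}, $\Sp^{\rm cont}_r(\Q_p)^*=\Sp_r(\Z_p)^*[1/p]$ is the weak
dual of a Banach space, topologized as an inductive limit of compact modules.

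\begin{fact}[{\cite[\S\S3, 4]{SS}, \cite[Theorem 4.5]{IS}}]\label{SS}
The $\Z[G]$-module $\Sp_r(\Z)$ is finitely generated and $\Z$-free. There is a
$G$-equivariant topological isomorphism $H^r_\dr(\HH^d_K)\simeq\Sp_r(K)^*$ which identifies
the closed $\Z_p$-span of the classes of logarithmic forms with $\Sp_r(\Z_p)^*$.
\end{fact}
Indeed, $\Sp_r(\Z)$ is a saturated subgroup of the locally constant functions on
$(r+1)$-tuples of hyperplanes, and logarithmic classes correspond to evaluations. Finite
generation implies that the $G$-bounded vectors of $\Sp_r(\Q_p)^*$ are
$\Sp_r(\Z_p)^*[1/p]$.

\begin{proof}[Proof of Theorem \ref{A}(2)]
View $D^r$ inside $H^r_\dr(\HH^d_K)$ through $\iota_\hk$. The symbol
$\{l_1/l_0,\dots,l_r/l_0\}$ is fixed by $\sg_K$, and $(\B^+_\st)^{\sg_K}=F$. So its image in
$V^r_r$ lies in $(D^r)^{N=0,\varphi=p^r}$. By Lemma \ref{symbols}, this closed subspace
contains all logarithmic classes, hence contains $L=\Sp_r(\Q_p)^*$. Since
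$L\otimes_{\Q_p}K=D^r\otimes_FK$, we have $D^r=L\otimes_{\Q_p}F$. Therefore
$V^r_r=L\hot(\B^+_\st)^{N=0,\varphi=1}=L$, and Theorem \ref{B} gives the result.
\end{proof}

\subsection{Bounded forms}
The next statement is known from Grosse-Kl\"onne's work on integral structures (see
\cite[\S6]{CDN}). Here is a direct argument.

\begin{lemma}\label{bounded}
An exact form $\omega\in\Omega^r(\HH^d_C)$ with bounded $G$-orbit is zero.
\end{lemma}
\begin{proof}
Applying continuous $K$-linear maps $C\to K$, we may assume that $\omega$ is defined and
exact over $K$. Suppose $\omega\neq0$, so that $r\geq1$. The translates of a quasi-compact
open cover $X$. So, after scaling, $\omega$ is a global section of the sheaf of logarithmic
$r$-forms on $X$, with nonzero restriction $\bar\omega$ to some component $Y_d$ of $X_k$.

The variety $Y_d$ is the iterated blow-up of $\mathbb P^d_k$ along all rational linear
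subspaces, and $\bar\omega$ has logarithmic poles along the preimage of the rational
hyperplanes. Since $H^0(\mathbb P^d_k,\Omega^r)=0$, it has a nonzero residue along the strict
transform of some hyperplane. This strict transform is a copy of $Y_{d-1}$, and the residue
is an $(r-1)$-form of the same kind. After $r$ steps we reach a nonzero constant on a stratum
$Y_{d-r}$.

At a general closed point of this stratum, the complete local ring of $X$ is
$\so_{K'}[[x_0,\dots,x_r,w]]/(x_0\cdots x_r-\varpi)$, with $K'/K$ unramified and
$w=(w_1,\dots,w_{d-r})$. On $w=0$ we have
$\omega=g\dlog x_1\wedge\dots\wedge\dlog x_r$, where $g$ reduces to that constant up to sign.
So the Laurent expansion of $g$ in $x_1,\dots,x_r$ has a unit as constant term. For an exact
form this term is zero, a contradiction.
\end{proof}

\section{Drinfeld half-spaces: \'etale cohomology}
We construct a basis of symbols by induction on $d$, using only Kummer theory, and then
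identify the representation by means of $\wt\beta$. All spaces are over $C$.

\subsection{The fibration}
Use affine coordinates $z_1,\dots,z_d$, put $z=z_d$, and let $\pi:\HH^d\to\HH^{d-1}$ forget
$z$. For $a\in K^d$ put $h_a=a_0+a_1z_1+\dots+a_{d-1}z_{d-1}$. The fiber over $s$ is the
affine line minus the points $h_a(s)$. On any quasi-compact open of a Drinfeld space there is
a constant $\kappa$ such that
\begin{equation}\label{kappa}
\kappa^{-1}\|h\|\leq|h|\leq\kappa\|h\|
\end{equation}
for all affine-linear $h$ over $K$, where $\|h\|$ is the maximum norm of the coefficients
\cite[\S1]{SS}.

Choose systems of representatives $0\in\Sigma_0\subset\Sigma_1\subset\cdots$ of the groups
$K^d/\varpi^n\so_K^d$, and let $\Sigma$ be their union. For $a\in\Sigma$, let $n(a)$ be the
least $n$ with $a\in\Sigma_n$, and let $\chi_a$ be the indicator function of
$B_a=a+\varpi^{n(a)}\so_K^d$. If $n(a)>0$, let $a^-$ be the representative of $a$ in
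$\Sigma_{n(a)-1}$. Otherwise put $a^-=\infty$, with $\chi_b(\infty)=0$. As for van der Put's
basis, one has
\begin{equation}\label{dual}
\chi_a(b)-\chi_a(b^-)=\delta_{ab}\qquad(a,b\in\Sigma).
\end{equation}
Define units on $\HH^d$ by
$$f_0=z,\qquad f_a=1-z/h_a\quad(n(a)=0,\ a\neq0),\qquad
f_a=\frac{z-h_a}{z-h_{a^-}}\quad(n(a)>0).$$
By \eqref{kappa}, $f_a$ tends to $1$ uniformly on quasi-compact opens as $a$ leaves the
finite subsets of $\Sigma$. On a fiber, each $z-h_a$ with $a\in\Sigma$ is a constant times a
finite product of the $f_b$.

\subsection{A basis of symbols}
\begin{proposition}\label{basis}
The group $H^r_\eet(\HH^d,\Z_p(r))$ is a topological product of copies of $\Z_p$, generated
by symbols of ratios of $K$-linear forms. For $d\geq1$, the map
\begin{align*}
H^r_\eet(\HH^{d-1},\Z_p(r))\times\prod_{a\in\Sigma}H^{r-1}_\eet(\HH^{d-1},\Z_p(r-1))
&\to H^r_\eet(\HH^d,\Z_p(r)),\\
(x,(x_a))&\mapsto\pi^*x+\sum_a\pi^*x_a\cup\{f_a\},
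\end{align*}
is a topological isomorphism.
\end{proposition}
\begin{proof}
Fix $m$ and write $H^r(W)=H^r_\eet(W,\Z/p^m(r))$. Let $S\subset\HH^{d-1}$ be an open
affinoid. By \eqref{kappa}, the sets
$$W_n=\{(s,z):s\in S,\ |z|\leq|\varpi|^{-n},\ |z-h_a(s)|\geq|\varpi|^n
\text{ for all }a\in K^d\}$$
are defined by finitely many inequalities, and form an affinoid exhaustion of $\pi^{-1}(S)$.
Let $\pi_n:W_n\to S$ be the projection. The stalks of $\mathrm R^q\pi_{n*}\mu_{p^m}$ at
geometric points $s$ of the Berkovich space are the cohomology groups of the fibers $W_{n,s}$
\cite[Theorem 5.3.1]{Be}.

Such a fiber is a closed disc minus finitely many open discs, the holes, over an
algebraically closed field of characteristic $0$. It is connected and has trivial Picard
group. Its cohomology with coefficients $\mu_{p^m}$ is therefore
$\so(W_{n,s})^\times/p^m$ in degree $1$, and zero in degrees $\geq2$ \cite[\S6.1]{Be}. Each
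hole has a center $h_{a_j}(s)$ with $a_j\in\Sigma$, and every unit has the form
\begin{equation}\label{unit}
c\prod_j(z-h_{a_j}(s))^{n_j}\cdot(1+g),\qquad\|g\|<1;
\end{equation}
see \cite[Ch.~2]{FvdP}.

Choose increasing finite sets $E_n$, with union $\Sigma$, such that $|f_a-1|\leq|p|^{m+2}$ on
$W_n$ for $a\notin E_n$. These $f_a$ are $p^m$-th powers on $W_n$. So the Kummer classes of
the $f_a$ define a map of projective systems of sheaves
\begin{equation}\label{pro}
\big((\Z/p^m)^{E_n}\big)_n\to\big(\mathrm R^1\pi_{n*}\mu_{p^m}\big)_n.
\end{equation}
We claim that its cokernel and kernel are pro-zero. We check this on stalks, with bounds
independent of $s$.

\emph{Cokernel.} Let $|\varpi|^{n'-n}\leq|p|^{m+2}$ and take a unit \eqref{unit} on
$W_{n',s}$. The Mittag-Leffler decomposition writes $g$ as a constant $g_0$, plus a series in
positive powers of $z$, plus series in negative powers of the $z-h_{a_j}(s)$. Each summand has
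norm $<1$. On $W_{n,s}$ we thus have $|g-g_0|\leq|\varpi|^{n'-n}$, so $1+g$ becomes a
$p^m$-th power. The other factors of \eqref{unit} are constants and powers of the $f_a$.

\emph{Kernel.} Fix $a\in\Sigma$. By \eqref{kappa}, for $n'$ large in terms of $a$ and $S$, the
points $h_b(s)$ with $b\in B_a$ lie in holes of $W_{n',s}$ which contain no $h_b(s)$ with
$b\notin B_a$. Let $\res_a$ be the sum of the residues around these holes, a continuous linear
form on $\Omega^1(W_{n',s})$. Then $\res_a\circ\dlog$ is an integer-valued homomorphism on
units, and \eqref{dual} gives
\begin{equation}\label{res}
\res_a(\dlog f_b)=\delta_{ab}.
\end{equation}
So an element of the kernel at level $n'$ has $a$-th coordinate zero. Since $E_n$ is finite,
the claim follows.

The Leray spectral sequence of $\pi_n$ has two rows. By the claim and the five lemma, the
formula in the proposition defines an isomorphism of pro-groups
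$$\big(H^r(S)\times H^{r-1}(S)^{E_n}\big)_n\xrightarrow{\sim}\big(H^r(W_n)\big)_n.$$
Now let $S$ exhaust $\HH^{d-1}$ and argue by induction, starting from the point $\HH^0$. Let
$\mathscr B$ be the set of symbols of length $r$ obtained by choosing $r$ steps of the tower
$\HH^d\to\dots\to\HH^0$ and one function $f_a$ at each. We find that the pro-group
$(H^r(W))_W$, for $W\subset\HH^d$ quasi-compact open, is isomorphic to the system of the
$(\Z/p^m)^{\mathscr B'}$ with $\mathscr B'\subset\mathscr B$ finite. These isomorphisms are
compatible as $m$ varies, and the transition maps in the latter system are onto. So
$\varprojlim^1$ vanishes, and $H^r_\eet(\HH^d,\Z_p(r))=\Z_p^{\mathscr B}$. By \ref{top}, its
topology is the product topology.
\end{proof}

\subsection{Relation to Steinberg representations}
\begin{proof}[Proof of Theorem \ref{A}(1) and (3)]
Put $H=H^r_\eet(\HH^d,\Z_p(r))$. We first show, by induction on $d$, that the continuous map
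$\wt\beta:H\to\Omega^r(\HH^d)$ is injective. By Lemma \ref{symbols} and Proposition
\ref{basis}, it sends the element with coordinates $(x,(x_a))$ to
$$\pi^*\wt\beta(x)+\sum_a\pi^*\wt\beta(x_a)\wedge\dlog f_a.$$
Suppose this form vanishes. Take its part containing $dz$, restrict it to the fiber over a
point $s\in\HH^{d-1}(C)$, and apply $\res_a$. By \eqref{res}, $\wt\beta(x_a)$ vanishes at $s$.
So all $\wt\beta(x_a)$ vanish, and then so does $\wt\beta(x)$. By induction $x$ and the $x_a$
are zero.

Now consider the continuous $G\times\sg_K$-equivariant map
$$q:H\to H^r_\pet(\HH^d,\Q_p(r))\to\Sp_r(\Q_p)^*.$$
If $q(x)=0$, then $\wt\beta(x)$ is exact. It is also $G$-bounded, since $H$ is compact. By
Lemma \ref{bounded} it is zero, so $q$ is injective. The image of $q$ is compact, and by
Proposition \ref{basis} it is the closed $\Z_p$-span of the logarithmic classes. Fact
\ref{SS} thus gives a topological isomorphism
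\begin{equation}\label{integral}
q:H^r_\eet(\HH^d,\Z_p(r))\xrightarrow{\sim}\Sp_r(\Z_p)^*.
\end{equation}
Inverting $p$ proves (1) and the injectivity in (3).

\'Etale classes are $G$-bounded, by compactness of $H$. Conversely, let $v$ be a $G$-bounded
pro-\'etale class. Its image in $\Sp_r(\Q_p)^*$ lies in $\Sp_r(\Z_p)^*[1/p]$, so it comes from
an \'etale class $x$. Then $v-x$ is a $G$-bounded exact form, and $v=x$ by Lemma
\ref{bounded}.
\end{proof}

\begin{remark}
The isomorphism \eqref{integral}, together with its reduction modulo $p$ supplied by the proof
of Proposition \ref{basis}, also recovers \cite[Theorem 1.1]{CDN2}.
\end{remark}

\end{document}
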